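\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hn}[1]{[\![#1]\!]}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
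\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Gaussian Dichotomy for Stochastic Burgers]{A Gaussian Dichotomy for the Singular Stochastic Burgers Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Burgers equation on the circle, forced by a noise that is white in time and whose $k$-th Fourier mode has amplitude $q_k\eqsim|k|^\alpha$. For every $\alpha<\frac54$ we determine exactly when the law of the solution at a fixed time is equivalent to that of the linear equation. Mattingly, Romito and Su proved absolute continuity, conditioned on non-explosion, for $\alpha<1$. We show that the two laws are equivalent for $\alpha<1$ and mutually singular for $1<\alpha<\frac54$. At the KPZ regularity $\alpha=1$ they are equivalent if and only if $\sum_{k<n}n^{-2}(q_k/k-q_n/n)^2<\infty$. Whenever equivalence fails, the law of the solution is singular with respect to every Gaussian measure. The critical case rests on a change of measure for quadratic shifts that do not take values in the Cameron-Martin space.
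\end{abstract}
\maketitle

\section{Introduction}

Two Gaussian measures on a function space are either equivalent or mutually singular, and a summability condition tells which. No such principle is available in general for the law of a nonlinear stochastic PDE. Even when the solution looks like that of the linear equation at small scales, the nonlinearity leaves a faint trace at each scale, and infinitely many such traces may be enough to tell the two apart from a single sample. In this paper we find the exact summability condition for the stochastic Burgers equation.

Suppose that the forcing has the regularity of $\alpha$ spatial derivatives of space-time white noise, so that $\alpha=1$ corresponds to the KPZ equation. Mattingly and Suidan \cite{MS05,MS08} introduced the time-shifted Girsanov method to compare nonlinear and linear dynamics at a fixed time when the solutions are classical. Mattingly, Romito and Su \cite{MRS22} carried it into the singular regime. They proved that for $\alpha<1$ the law of the solution, conditioned on non-explosion, is absolutely continuous with respect to the law of the linear equation. They conjectured that $\alpha=1$ lies just outside the range of their theorem. They also asked whether equivalence at $\alpha=1$ can hold for a noise other than the exact derivative of space-time white noise. That noise is special because spatial white noise is then invariant \cite{BG97,FQ15,HM18}.

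Three later works are close to this question. Hairer, Kusuoka and Nagoji \cite{HKN24} proved singularity for a large class of equations from the threshold of the time-shifted Girsanov method onwards. As they point out, their criterion does not apply to KPZ or Burgers, because the constant whose divergence it requires vanishes. Coe, Hairer and Tolomeo \cite{CHT25} went beyond that threshold for the two-dimensional Navier-Stokes equations with power law noise and function-valued solutions, by comparison with a twisted equation that preserves the Gaussian measure. They remarked that an oscillating spectrum, such as a power law times $2+(-1)^{|k|}$, should instead lead to singularity. Gu and Komorowski \cite{GK26} proved absolute continuity of the invariant measure for the white noise KPZ equation with an added smooth deterministic force, and left open the case of a perturbed covariance.

We treat all translation invariant noises of order $\alpha<\frac54$, with no regularity assumption on the spectrum. At $\alpha=\frac54$ the second Picard iterate acquires infinite variance and the usual renormalization breaks down \cite{Hos16,Hai24}, so this is the natural range for the question. The outcome is decided by a single sum over triples of interacting frequencies. The sum is finite for $\alpha<1$ and infinite for $\alpha>1$, and at $\alpha=1$ both cases occur.

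\vspace{1em}
\noindent\textbf{Outline of Paper:} Section~\ref{sec:main} states the result and Section~\ref{sec:ideas} describes the proof. Section~\ref{sec:prelim} collects the estimates we need and evaluates the sum just mentioned. Section~\ref{sec:ac} contains two general changes of measure. They are applied in Section~\ref{sec:equiv} to prove equivalence. Singularity is proved in Section~\ref{sec:sing}. The appendices construct the solution and prove its short-time expansion.

\section{Main Result}\label{sec:main}

Let $\T=\R/2\pi\Z$ carry the normalized Lebesgue measure, and let $e_k(x)=e^{ikx}$ and $A=-\partial_{xx}$. We compare the equations
\begin{align}
 du_t+Au_t\,dt&=\partial_x(u_t^2)\,dt+Q\,dW_t,\label{eq:burgers}\\
 dz_t+Az_t\,dt&=Q\,dW_t,\label{eq:OU}
\end{align}
where $W$ is a cylindrical Brownian motion on $L^2(\T)$. As in \cite[Appendix B]{MRS22}, $Q$ is a Fourier multiplier, $Qe_k=q_ke_k$. Only $|q_k|$ affects the law of the noise, so our standing assumption is
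\begin{equation}\label{eq:q}
 q_0=0,\qquad q_k=q_{-k}\eqsim|k|^\alpha\quad(k\neq0),\qquad\alpha<\tfrac54 .
\end{equation}
Here $\lesssim$ denotes an inequality up to a positive constant, and $\eqsim$ a two-sided one.

Our state space is the separable Banach space
\[
 E=\{\partial_xh:h\in C(\T)\},\qquad\|u\|_E=\inf\{\|h\|_\infty:\partial_xh=u\}.
\]
It contains the mean zero elements of every H\"older space $\Cc^\beta$ with $\beta>-1$. Let $u^{(N)}$ be the classical solution of \eqref{eq:burgers} obtained by setting $q_k=0$ for $|k|>N$. The following proposition, proved in Appendix~\ref{app:exist}, fixes what we mean by the solution of \eqref{eq:burgers}.

\begin{proposition}[Global solutions]\label{prop:exist}
For every $u_0\in E$ and $T>0$, the processes $u^{(N)}$ converge in probability in $C([0,T];E)$. The limit $u$ is a Markov process, and its transition probabilities $\Pc_t(u_0,\cdot)$, $t>0$, have full support in $E$. Two solutions driven by the same noise satisfy $\|u_t-u'_t\|_E\le\|u_0-u'_0\|_E$.
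\end{proposition}

Write $\Qc_t(z_0,\cdot)$ for the transition probabilities of \eqref{eq:OU}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:q}, and let $t>0$ and $u_0,z_0\in E$.
\begin{enumerate}
\item If $\alpha<1$, then $\Pc_t(u_0,\cdot)$ and $\Qc_t(z_0,\cdot)$ are equivalent.
\item If $\alpha=1$, then they are equivalent if and only if
\begin{equation}\label{eq:crit}
 \sum_{1\le k<n}\frac1{n^2}\Big(\frac{q_k}k-\frac{q_n}n\Big)^2<\infty .
\end{equation}
\item If $\alpha=1$ and \eqref{eq:crit} fails, or if $1<\alpha<\frac54$, then $\Pc_t(u_0,\cdot)$ is singular with respect to every Gaussian measure, and in particular with respect to $\Qc_t(z_0,\cdot)$.
\end{enumerate}
The same conclusions hold for a random initial condition independent of the noise, and hence for every invariant probability measure of \eqref{eq:burgers}.
\end{theorem}

\begin{remark}[Examples at $\alpha=1$]
Write $q_k=k\varsigma_k$ for $k\ge1$. Condition \eqref{eq:crit} holds if $\varsigma$ has bounded variation. This covers every monotone $\varsigma$, and every nondegenerate change of finitely many modes of the KPZ noise. It fails for $\varsigma_k=2+(-1)^k$, in line with the prediction made for Navier-Stokes in \cite{CHT25}. It also fails for the smooth symbol $\varsigma_k=2+\sin(\log k)$. For $\varsigma_k=2+(-1)^k(1+\log k)^{-b}$ with $b>0$, it holds exactly when $b>\frac12$.
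\end{remark}

\begin{remark}[The notion of solution]
The process $u$ is the Cole-Hopf solution, as in \cite{BG97}. For $\alpha<1$, the local solution of \cite{MRS22} is built from Gaussian objects defined by removing a Fourier cutoff, and from a fixed point that is continuous in those objects. It is therefore the limit in law of the same approximations for as long as it exists. Their local theory can be restarted from $\Cc^\beta$ for any $\beta>-1$, and Appendix~\ref{app:exist} shows that $u$ is locally bounded in such a space at positive times. Thus no conditioning on non-explosion is needed.
\end{remark}

\section{Central ideas in Theorem~\ref{thm:main}}\label{sec:ideas}

\subsection{A single criterion}
Put $\sigma_k=q_k/(\sqrt2|k|)\eqsim|k|^{\alpha-1}$. Let $\mu$ be the invariant measure of \eqref{eq:OU}, under which the $k$-th mode is a centered Gaussian of variance $\sigma_k^2$. Under $\Qc_t(z_0,\cdot)$ this mode has mean $e^{-tk^2}\hat z_0(k)$ and variance $(1-e^{-2tk^2})\sigma_k^2$. By Kakutani's theorem $\Qc_t(z_0,\cdot)\sim\mu$, so we may compare with $\mu$ throughout.

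A \emph{triad} is a triple $(k,l,m)$ of nonzero integers with $k+l+m=0$. Set
\begin{equation}\label{eq:Theta}
 c_{klm}=\frac{\sigma_k\sigma_l\sigma_m}{k^2+l^2+m^2}\Big(\frac k{\sigma_k^2}+\frac l{\sigma_l^2}+\frac m{\sigma_m^2}\Big),
 \qquad\Theta=\sum_{\text{triads}}c_{klm}^2 .
\end{equation}
To first order in the nonlinearity, $2ic_{klm}$ is the stationary third moment of three normalized Fourier modes. We prove equivalence when $\Theta<\infty$ and singularity when $\Theta=\infty$. Lemma~\ref{lem:triad} translates this into the cases of the theorem.

\subsection{Equivalence}
We cut $[0,T]$ into dyadic intervals accumulating at $T$. The effect of the nonlinearity over one interval is absorbed into the noise on the next. This is a discrete form of the time shift of \cite{MS05,MS08,MRS22}. The entropy costs of the intervals are summable when $\alpha<1$.

When $\alpha=1$, every interval has a cost of order one. This cost is due to the part of the solution that is quadratic in the noise, and we treat that part by Ramer's change of variables \cite{Ram74} instead. The squared norm of the shift diverges, and so does the second order term of the Jacobian determinant. We modify the shift in directions that are invisible at time $T$, after which the two divergences cancel up to a multiple of $\Theta$. That an approximate invariance of $\mu$ can take one beyond the Girsanov threshold is also the theme of \cite{CHT25}, although no second nonlinear equation is used here.

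\subsection{Singularity}
As in \cite{HKN24}, we separate the measures by polynomial observables. Ours are cubic, with the coefficients $c_{klm}$. Their mean under the nonlinear dynamics is of the size of a partial sum of $\Theta$, and their fluctuations are of smaller order.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $L^2_0$ for the real mean zero functions in $L^2(\T)$. A real mean zero distribution is identified with its Fourier coefficients $(\hat u(k))_{k\ge1}$. In this way $E$ is a Borel subset of the Polish space $\mathbb C^{\mathbb N}$, with the same Borel sets, and all laws may be viewed on the latter.

\subsection{The Gaussian objects}
Extend $W$ to negative times, and let $\Fc_t$ be generated by its increments up to time $t$. Let $V$ be the mean zero process with $\partial_xV=QW$. From now on
\[
 Y_t=\int_{-\infty}^te^{-(t-r)A}\,dV_r,\qquad z_t=\partial_xY_t .
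\]
Thus $z$ is the stationary solution of \eqref{eq:OU}, and $\EE[\hat z_r(k)\hat z_t(l)]=\one_{k+l=0}\,\sigma_k^2e^{-k^2|t-r|}$. Define $J_{s,t}=\int_s^te^{-(t-r)A}\wick{z_r^2}\,dr$ through the Wick products
\begin{equation}\label{eq:J}
 \hat J_{s,t}(k)=\sum_{l+m=k}\int_s^te^{-k^2(t-r)}\,\wick{\hat z_r(l)\hat z_r(m)}\,dr .
\end{equation}
Each term is a double Wiener integral. The unsymmetrized kernels of different ordered pairs $(l,m)$ are orthogonal, and the squared norm of one of them is
\begin{multline}\label{eq:kernel}
 \sigma_l^2\sigma_m^2\int_s^t\!\!\int_s^te^{-k^2(2t-r-r')-(l^2+m^2)|r-r'|}\,dr\,dr'\\
 \lesssim\sigma_l^2\sigma_m^2\min\Big\{\frac{(t-s)^2}{1+(t-s)(l^2+m^2)},\ \frac1{k^2(l^2+m^2)}\Big\}.
\end{multline}
Since $4\alpha-6<-1$, the series \eqref{eq:J} converges in $L^2(\Omega)$.

Let $\Sigma$ be the Fourier multiplier with symbol $\sigma_k$. For $s<t\le T$ put
\[
 \xi=\Sigma^{-1}z_T,\qquad\jj^{s,t}=\Sigma^{-1}\partial_xe^{-(T-t)A}J_{s,t}.
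\]
Then $\xi$ is a white noise over $L^2_0$. For a triad with $\omega=k^2+l^2+m^2$, Wick's formula gives
\[
 \EE[\hat\jj^{s,t}(k)\hat\xi(l)\hat\xi(m)]=2ik\,\frac{\sigma_l\sigma_m}{\sigma_k}\int_s^te^{-\omega(T-r)}\,dr .
\]
The expectation vanishes when $k+l+m\ne0$. Summing over the three cyclic permutations of a triad, we get
\begin{equation}\label{eq:third}
 \sum_{\text{cyclic}}\EE[\hat\jj^{s,t}(k)\hat\xi(l)\hat\xi(m)]=2ic_{klm}\big(e^{-\omega(T-t)}-e^{-\omega(T-s)}\big).
\end{equation}

\subsection{Regularity of solutions}\label{sec:reg}
The solution is $u=\partial_xh$ with $h=\log Z$, where $Z$ solves the It\^o equation
\begin{equation}\label{eq:SHE}
 dZ_t+AZ_t\,dt=Z_t\,dV_t,\qquad Z_0=e^{h_0}.
\end{equation}
We work on $[0,T]$ in one of two settings.
\begin{itemize}
\item[(I)] $h_0$ is deterministic and continuous, with $\|h_0\|_\infty\le R$. Constants may depend on $T$ and $R$, but not otherwise on $h_0$. We put $T_0=T/2$.
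\item[(II)] $h_0=Y_0$ and $T\le1$, so that $\Law(u_T)=\mu\Pc_T$. Constants do not depend on $T$. We put $T_0=0$.
\end{itemize}
Let $\rho=h-Y$ and $d_{s,t}=\rho_t-e^{-(t-s)A}\rho_s$. The latter is the contribution of the nonlinearity over $[s,t]$. The next result is proved in Appendix~\ref{app:expand}.

\begin{proposition}[Short-time expansion]\label{prop:expand}
In both settings $\sup_{t\le T}\|\rho_t\|_\infty$ has bounded moments of all orders. Let $T_0\le s<t\le T$, $2\le p<\infty$ and $0<\gamma<\frac32-\alpha$.
\begin{enumerate}
\item[(a)] If $\frac12\le\alpha<\frac54$, then $\big\|\|d_{s,t}\|_{L^2}\big\|_p\lesssim(t-s)^\gamma$.
\item[(b)] If $1\le\alpha<\frac54$, then $\big\|\|d_{s,t}-J_{s,t}\|_{L^2}\big\|_p\lesssim(t-s)^{3\gamma/2}$.
\item[(c)] If $\alpha<\frac12$ and $\beta<\frac12-\alpha$, then $\|d_{s,t}\|_{H^\beta}\le\mathsf C\,(t-s)$. The random variable $\mathsf C$ is almost surely finite and does not depend on $s,t$, on $h_0$ in \textup{(I)}, or on $T$ in \textup{(II)}.
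\end{enumerate}
\end{proposition}

We use it along the times $t_n=T-\delta_n$, where $\delta_n=2^{-n}T$ and $n\ge0$. Put $d_0=\rho_0$, and for $n\ge1$ put $d_n=d_{t_{n-1},t_n}$ and $J_n=J_{t_{n-1},t_n}$. Telescoping gives
\begin{equation}\label{eq:telescope}
 \rho_T=\sum_{n\ge0}e^{-\delta_nA}d_n,\qquad J_{t_{n_0},T}=\sum_{n>n_0}e^{-\delta_nA}J_n .
\end{equation}

\subsection{Quadratic fields}
Let $H$ be a real separable Hilbert space with norm $|\cdot|$. Let $X$ be a white noise over $H$, with coordinates $X_i$ in an orthonormal basis. For $K\in H^{\otimes3}$, we write $\|K\|$ for its Hilbert norm and $\Sym K$ for its symmetrization. Singling out one of the three slots turns $K$ into an operator $H\to H\otimes H$, and $\|K\|_*$ denotes the largest of the three operator norms. Neither norm increases if we permute the slots or apply an operator of norm at most one in a slot.

We call $K$ a \emph{quadratic field} if it is symmetric in its last two slots. We then write
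\begin{gather*}
 K[f,g]_i=\sum_{j,k}K_{ijk}f_jg_k,\qquad K(X)_i=\sum_{j,k}K_{ijk}(X_jX_k-\one_{j=k}),\\
 \nabla K(X)_{ij}=2\sum_kK_{ijk}X_k .
\end{gather*}
Note that $|K[f,g]|\le\|K\|_*|f||g|$ and $\EE|K(X)|^2=2\|K\|^2$. The Schatten norms are denoted by $\|\cdot\|_{\mathfrak S_q}$. They dominate the operator norm.

\begin{lemma}[Contraction estimates]\label{lem:tensor}
For quadratic fields $K$ and $K'$, with universal constants,
\begin{gather}
 \Var\langle K(X),K'(X)\rangle+\Var\tr\big(\nabla K(X)\nabla K'(X)\big)\lesssim\|K\|^2\|K'\|_*^2,\label{eq:var}\\
 \EE\|\nabla K(X)\|_{\mathfrak S_4}^4\lesssim\|K\|^2\|K\|_*^2,\qquad
 \EE\|\nabla K(X)\|_{\mathfrak S_3}^3\lesssim\|K\|^2\|K\|_* .\label{eq:schatten}
\end{gather}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:tensor}]
Contracting one or two slots of $K$ with slots of $K'$ amounts to composing two of the operators described above, one of them transposed. The result has Hilbert norm at most $\|K\|\|K'\|_*$. By the product formula for Wiener integrals, the kernel of each nonconstant chaos component of the variables in \eqref{eq:var} is a multiple of such a contraction. The same is true, with $K'=K$, for both components of $\nabla K(X)^*\nabla K(X)$, including the constant one. This proves \eqref{eq:var} and the first bound in \eqref{eq:schatten}. The second follows from $\|\cdot\|_{\mathfrak S_3}^3\le\|\cdot\|_{\mathfrak S_2}\|\cdot\|_{\mathfrak S_4}^2$ and $\EE\|\nabla K(X)\|_{\mathfrak S_2}^2=4\|K\|^2$.
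\end{proof}

\begin{remark}[Translation invariant tensors]\label{rem:freeze}
In our applications the complexification of $H$ splits into spatial frequencies. Let $b(k,l,m)$ be the squared norm of the component of $K$ with frequencies $k,l,m$, and suppose it vanishes unless $k+l+m=0$. Each of the three operators then maps different frequencies into orthogonal subspaces. Hence $\|K\|_*^2$ is at most the supremum of the sums of $b$ with one index frozen.
\end{remark}

\subsection{The sum over triads}
Since $|k|\sigma_k^{-2}\eqsim|k|^{3-2\alpha}$, and the two largest entries of a triad are comparable, we have
\begin{equation}\label{eq:cbound}
 |c_{klm}|\lesssim\frac{\min(|k|,|l|,|m|)^{\alpha-1}}{\max(|k|,|l|,|m|)} .
\end{equation}

\begin{lemma}[Evaluation of the criterion]\label{lem:triad}
If $\alpha<1$, then $\Theta<\infty$. If $\alpha=1$, then $\Theta<\infty$ is equivalent to \eqref{eq:crit}. If $1<\alpha<\frac54$, then for large $N$ the triads with entries of size less than $N$ contribute $\gtrsim N^{2\alpha-2}$ to $\Theta$.
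\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:triad}]
By \eqref{eq:cbound}, $\Theta\lesssim\sum_{k\ge1}k^{2\alpha-3}$, which settles the case $\alpha<1$. For the other cases put $a_k=\sigma_k^{-2}$ and $\Delta_{k,n}=k(a_k-a_n)+(n-k)(a_{n-k}-a_n)$. Up to order and sign every triad is $(k,n-k,-n)$ with $1\le k<n$, and
\[
 |c_{k,n-k,-n}|\eqsim\sigma_k\sigma_{n-k}\sigma_n\,n^{-2}|\Delta_{k,n}| .
\]
Let $b_1=a_1$, let $b_n=\frac2{n(n-1)}\sum_{k<n}ka_k$ for $n\ge2$, and let $r_n=a_n-b_n$. A direct computation gives $\sum_{k<n}\Delta_{k,n}=-n(n-1)r_n$, and therefore
\begin{equation}\label{eq:rigid}
 \sum_{k<n}\Delta_{k,n}^2\ge n^2(n-1)r_n^2,\qquad\text{while}\qquad b_{n+1}-b_n=\frac{2r_n}{n+1}.
\end{equation}

Let $\alpha=1$. The sum in \eqref{eq:crit} is comparable to $\Theta'=\sum_{k<n}n^{-2}(a_k-a_n)^2$. By \eqref{eq:rigid} and the definition of $\Delta_{k,n}$, we have $\sum_nr_n^2/n\lesssim\Theta\lesssim\Theta'$. Moreover $a_n-a_k=r_n-r_k+\sum_{k\le j<n}2r_j/(j+1)$, so that
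\[
 (a_n-a_k)^2\lesssim r_n^2+r_k^2+\log(en/k)\sum_{k\le j<n}r_j^2/j .
\]
The sum of $n^{-2}\log(en/k)$ over all $k\le j$ and $n>j$ is bounded uniformly in $j$. Hence $\Theta'\lesssim\sum_nr_n^2/n$, and the three quantities are comparable.

Let $\alpha>1$. Then $b_n\eqsim n^{2-2\alpha}$, so there is an integer $C_1$ with $b_{C_1N}\le b_N/2$ for all $N$. In the following sums $N\le n<C_1N$. The identity in \eqref{eq:rigid} gives $\sum_n|r_n|\gtrsim N^{3-2\alpha}$. By Cauchy-Schwarz and the inequality in \eqref{eq:rigid},
\[
 \sum_n\sum_{k<n}\Delta_{k,n}^2\gtrsim N^{8-4\alpha}.
\]
Since $|\Delta_{k,n}|\lesssim N^{3-2\alpha}$, the pairs with $\min(k,n-k)\le\epsilon N$ contribute $O(\epsilon N^{8-4\alpha})$. We discard them for a small fixed $\epsilon$. The remaining pairs satisfy $c_{k,n-k,-n}^2\gtrsim N^{6\alpha-10}\Delta_{k,n}^2$, and the claim follows.
\end{proof}

\section{Absolute Continuity of Measures}\label{sec:ac}

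\subsection{Quadratic shifts}
We will use twice that an inequality $\nu(D)\le a\pi(D)+b$, valid for all Borel sets $D$ of a Polish space, is preserved under weak limits in $\nu$. For open $D$ this is the portmanteau theorem, and the general case follows from the outer regularity of $\pi$.

Let $U:H\to H'$ be a bounded operator with $UU^*=I$. Then $UX$ is a white noise over $H'$, which we view as the sequence of its coordinates. The next bound does not depend on the number of terms in $K$, although $\|K\|$ may grow with that number.

\begin{proposition}[Quadratic shifts seen through a projection]\label{prop:quad}
Let $K=\sum_{n\ge1}K_n$ be a finite sum of quadratic fields with
\[
 \|K_n\|\le C_0,\qquad\|K_n\|_*\le\eta\,2^{-n/4},\qquad\|U^{\otimes3}\Sym K\|\le s\le1 .
\]
There are $\eta_0,c,C>0$, depending only on $C_0$, such that for $\eta\le\eta_0$, $\lambda>0$ and all Borel sets $D$,
\[
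 \Pb\big(UX+UK(X)\in D\big)\le e^\lambda\,\Pb(UX\in D)+\frac{C(s+\eta)}\lambda+e^{-c/\eta^2}.
\]
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{prop:quad}]
\emph{Step 1: changing the invisible part of the shift.} Let $P=U^*U$, an orthogonal projection, and let $P_i$ be its action in the $i$-th slot. The operator $\mathcal N=\sum_{i=1}^3(I-P_i)$ commutes with permutations of the slots. Its spectrum lies in $\{0,1,2,3\}$, and its kernel is the range of $P^{\otimes3}$. Let $\mathcal N^{-1}$ be its inverse on the orthogonal complement of the kernel, extended by zero. Define the quadratic field
\[
 \widetilde K=P_1K-3(I-P_1)\mathcal N^{-1}\Sym(P_1K).
\]
Since $UP=U$, we have $U\widetilde K(X)=UK(X)$. Every symmetric tensor $S$ satisfies $3\Sym((I-P_1)S)=\mathcal NS$. Therefore
\[
 \Sym\widetilde K=(I-\mathcal N\mathcal N^{-1})\Sym(P_1K)=P^{\otimes3}\Sym K ,
\]
which has norm at most $s$. The map $K\mapsto\widetilde K$ is a fixed linear combination of products of permutations and of the $P_i$. It thus preserves the bounds on the $K_n$ up to a universal factor. We may therefore assume that $\|\Sym K\|\le s$.

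Projecting all three slots onto the first $d$ coordinates preserves all these bounds, and the projected $K(X)$ converges in $L^2(\Omega;H)$ as $d\to\infty$. So it suffices to prove the inequality for $H=\R^d$ and $U=I$, with constants independent of $d$. Indeed, Fubini's theorem then restores the remaining coordinates, after which we apply $U$ and let $d\to\infty$.

\emph{Step 2: change of variables.} The matrix $\nabla K(x)$ is linear in $x$, so the set $O=\{x:\|\nabla K(x)\|_\op<\frac12\}$ is convex. Hence $x\mapsto x+K(x)$ is injective on $O$, with positive Jacobian. It follows that
\[
 \EE\big[\one_O(X)\one_D(X+K(X))\Lambda(X)\big]\le\Pb(X\in D),
\]
where $\Lambda(x)=\det(I+\nabla K(x))\exp(-\langle x,K(x)\rangle-\frac12|K(x)|^2)$. By Markov's inequality,
\begin{equation}\label{eq:three}
 \Pb(X+K(X)\in D)\le e^\lambda\Pb(X\in D)+\lambda^{-1}\EE\big[\one_O|\log\Lambda|\big]+\Pb(X\notin O).
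\end{equation}
On $O$, the power series of the logarithm gives
\begin{equation}\label{eq:logLambda}
 \log\Lambda=-\big(\langle X,K\rangle-\tr\nabla K\big)-\tfrac12\big(|K|^2+\tr[(\nabla K)^2]\big)+\mathcal E,
 \qquad|\mathcal E|\le\|\nabla K\|_{\mathfrak S_3}^3 .
\end{equation}

\emph{Step 3: cancellation.} The first bracket in \eqref{eq:logLambda} is the triple Wiener integral of $\Sym K$, so its second moment is at most $6s^2$. The second bracket has mean
\[
 2\|K\|^2+4\sum_{i,j,k}K_{ijk}K_{jik}=6\|\Sym K\|^2\le6s^2 .
\]
To bound its standard deviation, expand it in the pairs $(K_n,K_{n'})$ and apply \eqref{eq:var}, placing the norm $\|\cdot\|_*$ on the larger index. The result is $\lesssim\eta\sum_{n,n'}2^{-\max(n,n')/4}\lesssim\eta$. By \eqref{eq:schatten} and the triangle inequality,
\[
 \EE\|\nabla K(X)\|_{\mathfrak S_3}^3\lesssim\Big(\sum_n\eta^{1/3}2^{-n/12}\Big)^3\lesssim\eta .
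\]
Thus $\EE[\one_O|\log\Lambda|]\lesssim s+\eta$. Finally, $x\mapsto\|\nabla K(x)\|_\op$ has Lipschitz constant at most $2\|K\|_*\lesssim\eta$, and its mean is at most $\frac14$ for small $\eta$. Gaussian concentration gives $\Pb(X\notin O)\le e^{-c/\eta^2}$. Inserting these bounds in \eqref{eq:three} completes the proof.
\end{proof}

\subsection{Adapted shifts in the presence of a quadratic term}
From now on $H=L^2((-\infty,T];L^2_0)$ and $X=\dot W$. Let $H_n$ and $H_{<n}$ consist of the functions supported in $(t_n,t_{n+1}]$ and in $(-\infty,t_n]$ respectively. Shifting the noise also changes any quadratic functional of it. The next result shows that this feedback can be compensated without losing adaptedness. We write $\Ent$ for relative entropy.

\begin{proposition}[A version of Girsanov with feedback]\label{prop:feedback}
For $n\ge0$, let $v_n\in H_n$ be $\Fc_{t_n}$-measurable, and let $K_n\in H_n\otimes H_{<n}\otimes H_{<n}$ be a quadratic field. Let $M>0$ satisfy $8M\sum_n\|K_n\|_*\le1$. Then there is a random $w=\sum_nw_n\in H$, with $w_n\in H_n$, such that $\widetilde X=X+w$ satisfies
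\[
 \Ent\big(\Law(\widetilde X)\,|\,\Law(X)\big)\le2M^2,
\]
and such that $w_n+K_n(\widetilde X)=v_n+K_n(X)$ for all $n$, almost surely on the event
\[
 \Omega_0=\Big\{\sum_n|v_n|^2\le M^2,\quad\sum_n\|\nabla K_n(X)\|_\op\le\tfrac14\Big\}.
\]
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{prop:feedback}]
Write $w_{<n}=\sum_{j<n}w_j$, and define recursively
\[
 w_n'=v_n-\nabla K_n(X)w_{<n}-K_n[w_{<n},w_{<n}],\qquad w_n=w_n'\,\one\{|w_{<n}+w_n'|\le2M\}.
\]
Then $w_n\in H_n$ is $\Fc_{t_n}$-measurable and $|w|\le2M$. By Girsanov's theorem, $\widetilde X$ is a white noise under $d\widetilde\Pb=\exp(-\int\langle w,dW\rangle-\frac12|w|^2)\,d\Pb$. This gives the standard bound (see \cite{Leh13})
\[
 \Ent\big(\Law(\widetilde X)\,|\,\Law(X)\big)\le\Ent(\Pb\,|\,\widetilde\Pb)=\tfrac12\EE|w|^2\le2M^2 .
\]
On $\Omega_0$ we have $|\sum_{j\le n}w_j'|\le M+\frac14\cdot2M+4M^2\sum_j\|K_j\|_*\le2M$ for every $n$. By induction, $w_n=w_n'$ for all $n$ on this event. It remains to note that almost surely
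\[
 K_n(\widetilde X)=K_n(X)+\nabla K_n(X)w+K_n[w,w],
\]
where only $w_{<n}$ contributes on the right. This identity is algebraic for tensors with finitely many nonzero entries. It extends to $K_n$ by taking limits in probability, because $\Law(\widetilde X)\ll\Law(X)$.
\end{proof}

\section{A Decomposition in Time and Equivalence}\label{sec:equiv}

In this section $\Theta<\infty$, so that $\alpha\le1$.

\subsection{The time shift}
For $f\in H$ let $Lf=\int_{-\infty}^Te^{-(T-r)A}Qf_r\,dr$, and let $U=\Sigma^{-1}L:H\to L^2_0$. Then $z_T=LX$, $\xi=UX$ and $UU^*=I$. For a function $f$ on $\T$ define $S_nf\in H_n$ by
\[
 (S_nf)_r=\frac4{\delta_n}\,\one\{t_n+\tfrac14\delta_n<r\le t_{n+1}\}\,Q^{-1}\partial_xe^{-(r-t_n)A}f .
\]
The time interval here has length $\delta_n/4$, so $LS_nf=\partial_xe^{-\delta_nA}f$. By \eqref{eq:telescope},
\begin{equation}\label{eq:rep}
 u_T=LX+\sum_{n\ge0}LS_nd_n .
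\end{equation}
For $\beta\le1-\alpha$ we have
\begin{equation}\label{eq:cost}
 |S_nf|^2\lesssim\delta_n^{-1}\sum_{k\neq0}|k|^{2-2\alpha}e^{-\delta_nk^2/2}|\hat f(k)|^2\lesssim\delta_n^{\alpha+\beta-2}\|f\|_{H^\beta}^2 .
\end{equation}

\subsection{The quadratic model at \texorpdfstring{$\alpha=1$}{alpha=1}}
Let $\alpha=1$. For $n\ge1$ define the quadratic field $K_n\in H_n\otimes H_{<n}\otimes H_{<n}$ by $K_n(X)=S_nJ_n$. By \eqref{eq:kernel} and the definition of $S_n$, its array in Remark~\ref{rem:freeze} is supported on triads and satisfies
\[
 b(k,l,m)\lesssim\frac{\delta_n\,e^{-\delta_nk^2/2}}{1+\delta_n(l^2+m^2)} .
\]
The sum over all triads is $O(1)$, and the sum with any one index frozen is $O(\delta_n^{1/2})$. Together with \eqref{eq:schatten}, this gives
\begin{equation}\label{eq:Kn}
 \|K_n\|\lesssim1,\qquad\|K_n\|_*\lesssim\delta_n^{1/4},\qquad\EE\|\nabla K_n(X)\|_\op\lesssim\delta_n^{1/8},
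\end{equation}
with constants independent of $T$. Let $\nu_\delta$ be the law of $z_T+\partial_xJ_{T-\delta,T}$. By stationarity it does not depend on $T$.

\begin{lemma}[The model is nearly Gaussian]\label{lem:model}
There are $c>0$ and $\epsilon(\delta)>0$, with $\epsilon(\delta)\to0$ as $\delta\to0$, such that for all small $\delta$, all $\lambda>0$ and all Borel sets $D$,
\[
 \nu_\delta(D)\le e^\lambda\mu(D)+\epsilon(\delta)/\lambda+\exp(-c\delta^{-1/2}).
\]
In particular, $\nu_\delta\to\mu$ in total variation.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:model}]
Take $T=\delta$ and $K=\sum_{n=1}^{n_1}K_n$, so that $UK(X)=\jj^{0,t_{n_1}}$. The Fourier coefficients of $U^{\otimes3}K$ are $\frac12\EE[\hat\jj^{0,t_{n_1}}(k)\hat\xi(l)\hat\xi(m)]$. By \eqref{eq:third},
\[
 \|U^{\otimes3}\Sym K\|^2\le\frac19\sum_{\text{triads}}c_{klm}^2\big(1-e^{-\delta(k^2+l^2+m^2)}\big)^2 .
\]
Since $\Theta<\infty$, the right side tends to zero with $\delta$. By \eqref{eq:Kn}, Proposition~\ref{prop:quad} applies with $\eta\eqsim\delta^{1/4}$. Applying $\Sigma$ and letting $n_1\to\infty$ gives the inequality. The last claim follows by taking $\lambda=\epsilon(\delta)^{1/2}$.
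\end{proof}

\subsection{Absolute continuity via the decomposition}

\begin{proposition}[Uniform absolute continuity]\label{prop:uniform}
Assume $\Theta<\infty$.
\begin{enumerate}
\item For all $T,R>0$, if $\mu(D_i)\to0$, then $\sup_{\|u_0\|_E<R}\Pc_T(u_0,D_i)\to0$.
\item $\mu\Pc_T\to\mu$ in total variation as $T\to0$.
\end{enumerate}
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
We use setting (I) for the first claim and setting (II) for the second. Recall that relative entropy decreases under measurable maps, and that \cite[Appendix 1, Proposition 8.2]{KL99}
\begin{equation}\label{eq:entropy}
 \nu(D)\le\frac{\Ent(\nu\,|\,\pi)+\log2}{\log(1+1/\pi(D))}.
\end{equation}

\emph{The case $\alpha<1$.} Let $v_n=S_nd_n$. If $\alpha\ge\frac12$, choose $\gamma\in(1-\frac\alpha2,\frac32-\alpha)$. Then \eqref{eq:cost} and Proposition~\ref{prop:expand}(a) give $\EE|v_n|^2\lesssim\delta_n^{\alpha-2+2\gamma}$. If $\alpha<\frac12$, choose $\beta\in(-\alpha,\frac12-\alpha)$. Then part (c) gives $|v_n|^2\lesssim\mathsf C^2\delta_n^{\alpha+\beta}$. Both exponents are positive. In (I) these bounds hold for $n\ge2$, and $v_0,v_1$ are controlled by the moments of $\rho$. In (II) they hold for $n\ge1$, and $v_0=0$. Hence $\sum_n|v_n|^2$ is bounded in probability in (I), uniformly in $h_0$, and tends to zero in probability in (II) as $T\to0$.

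Apply Proposition~\ref{prop:feedback} with all quadratic fields equal to zero. By \eqref{eq:rep}, $u_T=L\widetilde X$ on $\Omega_0$, and $\Ent(\Law(L\widetilde X)\,|\,\mu)\le2M^2$. The first claim follows from \eqref{eq:entropy} on letting $i\to\infty$ and then $M\to\infty$. The second follows from Pinsker's inequality on letting $T\to0$ and then $M\to0$.

\emph{The case $\alpha=1$.} Fix $\gamma\in(\frac13,\frac12)$ and an integer $n_0\ge0$. Put
\[
 v_n=S_nd_n\quad(n\le n_0),\qquad v_n=S_n(d_n-J_n)\quad(n>n_0).
\]
Apply Proposition~\ref{prop:feedback} with the fields $K_n$ for $n>n_0$, and with zero fields for $n\le n_0$. Consider the measurable map
\[
 \Psi(X)=LX+\sum_{n>n_0}LK_n(X).
\]
By \eqref{eq:kernel}, each Fourier coefficient of the series converges almost surely. The law of $\Psi(X)$ is $\nu_{\delta_{n_0}}$. By \eqref{eq:rep}, we have
\begin{equation}\label{eq:couple}
 u_T=\Psi(\widetilde X)\ \text{ on }\Omega_0,\qquad\Ent\big(\Law(\Psi(\widetilde X))\,|\,\nu_{\delta_{n_0}}\big)\le2M^2 .
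\end{equation}
By \eqref{eq:Kn}, the condition on $M$ holds when $M\delta_{n_0}^{1/4}$ is small, and
\begin{equation}\label{eq:bad}
 \Pb(\Omega_0^c)\lesssim M^{-2}\sum_n\EE|v_n|^2+\delta_{n_0}^{1/8}.
\end{equation}
For $t_{n-1}\ge T_0$, Proposition~\ref{prop:expand}(b) and \eqref{eq:cost} give $\EE|S_n(d_n-J_n)|^2\lesssim\delta_n^{3\gamma-1}$, which is summable. Also $\EE|S_nJ_n|^2=2\|K_n\|^2\lesssim1$.

In (I) we therefore have $\sum_n\EE|v_n|^2\lesssim n_0$ for $n_0\ge1$. Take $n_0$ large and $M=n_0$. If $\mu(D_i)\to0$, then Lemma~\ref{lem:model}, with $i\to\infty$ followed by $\lambda\to\infty$, gives $\limsup_i\nu_{\delta_{n_0}}(D_i)\le\exp(-c\delta_{n_0}^{-1/2})$. Combining this with \eqref{eq:entropy}--\eqref{eq:bad},
\[
 \limsup_{i\to\infty}\sup_{\|u_0\|_E<R}\Pc_T(u_0,D_i)\lesssim n_0^{-1}+\delta_{n_0}^{1/8}+n_0^2\,\delta_{n_0}^{1/2}.
\]
Letting $n_0\to\infty$ proves the first claim.

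In (II) take $n_0=0$ and any fixed $M>0$. Now $\sum_n\EE|v_n|^2\lesssim T^{3\gamma-1}$, so $\Pb(\Omega_0)\to1$ as $T\to0$. By \eqref{eq:couple} and Pinsker's inequality, $\limsup_{T\to0}\sup_D|\mu\Pc_T(D)-\nu_T(D)|\le M$. Since $M$ is arbitrary, Lemma~\ref{lem:model} gives the second claim.
\end{proof}

The reverse absolute continuity comes from Khasminskii's argument (see \cite{DZ96}). It was suggested in \cite{MRS22} for the case in which $\mu$ is invariant. Here the second part of Proposition~\ref{prop:uniform} takes the place of invariance.

\begin{corollary}[Equivalence]\label{cor:equiv}
If $\Theta<\infty$, then $\Pc_T(u_0,\cdot)\sim\mu$ for all $T>0$ and $u_0\in E$.
\end{corollary}
\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
The first part of Proposition~\ref{prop:uniform} gives $\Pc_T(u_0,\cdot)\ll\mu$. Given a Borel set $D\subset E$, choose continuous functions $f_i:E\to[0,1]$ with $\mu(f_i\ne\one_D)\to0$. By the same part, $\Pc_\delta f_i\to\Pc_\delta\one_D$ uniformly on bounded sets, for every $\delta>0$. Each $\Pc_\delta f_i$ is continuous by Proposition~\ref{prop:exist}. Hence $\Pc_\delta\one_D$ is continuous.

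Suppose that $\Pc_T(u_0,D)=0$, and let $0<\delta<T$. Then $\Pc_\delta\one_D$ vanishes almost everywhere for the fully supported measure $\Pc_{T-\delta}(u_0,\cdot)$, so it vanishes everywhere. Thus $\mu\Pc_\delta(D)=0$. Letting $\delta\to0$ gives $\mu(D)=0$.
\end{proof}

\section{Cubic Observables and Singularity}\label{sec:sing}

In this section $\Theta=\infty$, so that $1\le\alpha<\frac54$. We work in setting (I), and write
\[
 \beta=\alpha-1\ge0,\qquad\kappa=\tfrac14-\beta>0 .
\]
For $N\in\{1,2,4,\dots\}$, let $\mathcal T_N$ be the set of triads whose largest entry has size in $[N,2N)$ and whose smallest entry has size at least $\sqrt N$. Define
\[
 \Gamma_N(f_1,f_2,f_3)=-i\sum_{\mathcal T_N}c_{klm}\hat f_1(k)\hat f_2(l)\hat f_3(m),\qquad\Theta_N=\sum_{\mathcal T_N}c_{klm}^2 .
\]
Since $c_{klm}$ is symmetric and odd, $\Gamma_N$ is a real symmetric tensor over $L^2_0$. By \eqref{eq:cbound}, $|c_{klm}|\lesssim N^{\beta-1}$ whenever the largest entry has size in $[N,2N)$. With Remark~\ref{rem:freeze} this yields
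\begin{equation}\label{eq:Gamma}
 \|\Gamma_N\|=\Theta_N^{1/2}\lesssim N^\beta,\qquad\|\Gamma_N\|_*\lesssim N^{\beta-1/2}.
\end{equation}
The triads outside all the $\mathcal T_N$ contribute $\lesssim\sum_NN^{3/2}N^{2\beta-2}<\infty$ to $\Theta$. So by Lemma~\ref{lem:triad}, the sums $\bar\Theta_N=\sum_{N'\le N}\Theta_{N'}$ satisfy
\begin{equation}\label{eq:lower}
 \bar\Theta_N\to\infty,\qquad\bar\Theta_N\gtrsim N^{2\beta}\quad\text{for large }N .
\end{equation}
For large $N$ we introduce the odd cubic polynomials
\[
 F_N(u)=\bar\Theta_N^{-1}\sum_{N'\le N}\Gamma_{N'}(\Sigma^{-1}u,\Sigma^{-1}u,\Sigma^{-1}u).
\]

\begin{proposition}[A law of large numbers]\label{prop:LLN}
For every $g\in L^2_0$, $F_N(u_T+\Sigma g)\to2$ in $L^1(\Omega)$. Moreover $\|\langle\Sigma^{-1}u_T,f\rangle\|_2\lesssim\|f\|_{L^2}$ for all trigonometric polynomials $f$.
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{prop:LLN}]
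Write $\Sigma^{-1}u_T=\xi+\jj+\rr$, where $\jj=\jj^{T/2,T}$ and $\rr=\Sigma^{-1}\partial_x(\rho_T-J_{T/2,T})$. Let $\Pi_M$ project onto the frequencies $M\le|k|<2M$. On its range $\Sigma^{-1}\partial_x$ has norm $\lesssim M^{1-\beta}$. Also $\sum_ne^{-\delta_nM^2}\delta_n^a\lesssim M^{-2a}$ for every $a>0$. Apply \eqref{eq:telescope} and Proposition~\ref{prop:expand} with $\gamma=\frac12-\beta-\frac\kappa8$, noting that the terms $n=0,1$ are exponentially small in $M$. For every $p$ we get
\begin{equation}\label{eq:blocks}
\begin{aligned}
 \big\|\|\Pi_M(\jj+\rr)\|_{L^2}\big\|_p&\lesssim M^{1-\beta-2\gamma}=M^{\beta+\kappa/4},\\
 \big\|\|\Pi_M\rr\|_{L^2}\big\|_p&\lesssim M^{1-\beta-3\gamma}\le M^{-\kappa}.
\end{aligned}
\end{equation}
In particular $\EE\|\rr\|_{L^2}^2<\infty$. The Fourier modes of $\jj$ are orthogonal in $L^2(\Omega)$, and \eqref{eq:kernel} gives $\EE|\hat\jj(k)|^2\lesssim\sum_{l\ne0}|l|^{4\beta-2}\lesssim1$. This proves the second claim.

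Put $y=\jj+\rr+g$. The form $\Gamma_N$ sees only the frequencies $\sqrt N\le|k|<2N$. By \eqref{eq:blocks}, the restrictions of $y$ and $\jj$ to this range have size $O(N^{\beta+\kappa/4})$ in $L^p(\Omega;L^2)$, and that of $\rr$ has size $O(N^{-\kappa/2})$. No two entries of a triad sum to zero, so all products of modes of $\xi$ in $\Gamma_N$ are Wick products. Using \eqref{eq:Gamma}, we obtain
\begin{align*}
 \|\Gamma_N(\rr,\xi,\xi)\|_1&\lesssim N^{-\kappa/2}\|\Gamma_N\|\lesssim N^{\beta-\kappa/2},\\
 \|\Gamma_N(g,\xi,\xi)\|_1&\lesssim\|\Gamma_N\|_*\lesssim N^{\beta-1/2},\\
 \|\Gamma_N(y,y,y)\|_1&\lesssim N^{3\beta+3\kappa/4}\|\Gamma_N\|_*\lesssim N^{2\beta-5\kappa/4},\\
 \|\Gamma_N(y,y,\xi)\|_1&\lesssim N^{2\beta+\kappa/2}\big(\|\Gamma_N\|\|\Gamma_N\|_*\big)^{1/2}\lesssim N^{2\beta-\kappa/2},\\
 \big(\Var\Gamma_N(\jj,\xi,\xi)\big)^{1/2}&\lesssim N^{\beta+\kappa/4}\|\Gamma_N\|_*\lesssim N^{2\beta+\kappa/4-1/2}.
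\end{align*}
In the fourth line, the operator norm of $\Gamma_N(\cdot,\cdot,\xi)$ is bounded by \eqref{eq:schatten}. The fifth line is \eqref{eq:var}: after applying the isometry $U^*$, both the restriction of $\jj$ and $\Gamma_N(\cdot,\xi,\xi)$ are quadratic fields evaluated at $X$. All five bounds are $O(N^{2\beta-\kappa/2})$. By \eqref{eq:third},
\[
 3\,\EE\,\Gamma_N(\jj,\xi,\xi)=2\sum_{\mathcal T_N}c_{klm}^2\big(1-e^{-T(k^2+l^2+m^2)/2}\big)=2\Theta_N+O(N^{2\beta}e^{-TN^2/2}).
\]
Expanding the cube therefore gives
\[
 \big\|\Gamma_N(\xi+y,\xi+y,\xi+y)-\Gamma_N(\xi,\xi,\xi)-2\Theta_N\big\|_1\lesssim N^{2\beta-\kappa/2}.
\]
The variable $\sum_{N'\le N}\Gamma_{N'}(\xi,\xi,\xi)$ is a triple Wiener integral with variance $6\bar\Theta_N$. Hence
\[
 \|F_N(u_T+\Sigma g)-2\|_1\lesssim\bar\Theta_N^{-1/2}+\bar\Theta_N^{-1}\sum_{N'\le N}(N')^{2\beta-\kappa/2}.
\]
The last sum is bounded if $\beta=0$, and is $o(N^{2\beta})$ if $\beta>0$. In both cases the right side tends to zero by \eqref{eq:lower}.
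\end{proof}

\begin{corollary}[Singularity]\label{cor:sing}
Assume $\Theta=\infty$. For every $T>0$ and every initial law on $E$, the law $\nu$ of $u_T$ is singular with respect to every Gaussian measure.
\end{corollary}
\begin{proof}[Proof of Corollary~\ref{cor:sing}]
Condition on $u_0$ and use Proposition~\ref{prop:LLN}. We find that, in $\nu$-probability, $F_N(u+\Sigma g)\to2$ for each $g\in L^2_0$, and $\langle\Sigma^{-1}u,f_i\rangle\to0$ for trigonometric polynomials with $\|f_i\|_{L^2}\to0$.

Suppose that a Gaussian measure $\pi$ is not singular with respect to $\nu$, so that $\nu\wedge\pi$ has mass $a>0$. The Carbery-Wright inequality \cite{CW01} states that a real polynomial $G$ of degree at most three in finitely many jointly Gaussian variables satisfies
\[
 \pi(|G|\le\epsilon)\le C\big(\epsilon/\|G\|_{L^2(\pi)}\big)^{1/3},
\]
with $C$ universal. If such polynomials $G_i$ tend to zero in $\nu$-probability, then $\liminf_i\pi(|G_i|\le\epsilon)\ge a$ for every $\epsilon>0$. Hence they tend to zero in $L^2(\pi)$, and so do their means under $\pi$.

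Let $\mathfrak m$ be the mean of $\pi$. Applied to linear functionals, this observation shows that $\langle\Sigma^{-1}\mathfrak m,f_i\rangle\to0$ whenever $\|f_i\|_{L^2}\to0$. Thus $\Sigma^{-1}\mathfrak m\in L^2_0$. Taking $g=0$ and $g=-2\Sigma^{-1}\mathfrak m$, we see that the means under $\pi$ of both $F_N(u)$ and $F_N(u-2\mathfrak m)$ tend to $2$. But $u-2\mathfrak m$ has the law of $-u$ under $\pi$, and $F_N$ is odd. The two means are therefore opposite, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Lemma~\ref{lem:triad} with Corollaries~\ref{cor:equiv} and~\ref{cor:sing}, and recall that $\Qc_t(z_0,\cdot)\sim\mu$. For random initial conditions, note that a mixture of measures equivalent to $\mu$ is equivalent to $\mu$.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} confirms that $\alpha<1$ is the exact range in which absolute continuity follows from the order of the noise alone. At $\alpha=1$ it survives for a class of noises much larger than the one with an explicit invariant measure, but membership of that class depends on the fine structure of the spectrum.

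We have used that the noise is translation invariant and forces every nonzero mode. The case in which a few low modes are removed, mentioned in \cite{GK26}, is therefore not covered. Our argument also gives no integrability of the density at $\alpha=1$. It would be interesting to know whether \eqref{eq:crit} implies finite relative entropy.

\appendix
\section{Existence and Regularity of Solutions}\label{app:exist}

On the line, equation \eqref{eq:SHE} with fractional noise in the corresponding rough range was solved in \cite{HHLNT17}. We give a direct argument on the circle, because we need general spectra and a localized estimate.

Fix $\theta\in(\frac14,1)$ with $\theta\le\frac32-\alpha$, and $\gamma$ with $\max(\frac14,\frac\theta2)<\gamma<\theta$. It is enough to prove Proposition~\ref{prop:expand} for such $\gamma$. Note that $\gamma>\frac12-\theta$. Let $\|f\|_\Hc^2=\sum_{k\ne0}|k|^{1-2\theta}|\hat f(k)|^2$. For adapted $\Phi$ and $p\ge2$, the Burkholder and Minkowski inequalities give
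\begin{equation}\label{eq:BDG}
 \Big\|\int\langle\Phi_r,dV_r\rangle\Big\|_p^2\lesssim\Big(\sup_{k\ne0}\sigma_k^2|k|^{2\theta-1}\Big)\int\big\|\|\Phi_r\|_\Hc\big\|_p^2\,dr .
\end{equation}
The supremum is finite, and it does not increase when the noise is truncated to $|k|\le N$. All estimates below are thus uniform in the truncation. With $G_t$ the periodic heat kernel, write
\[
 \Ic_{s,t}(F)(x)=\int_s^t\langle G_{t-r}(x-\cdot)F_r,dV_r\rangle .
\]

\subsection{The stochastic convolution}
For $x\in\T$ and $0<\ell\le\sqrt T$, put $\varpi(y)=1+|x-y|/\ell$. For a random field $F$ on $\T$, let $|F|_{x,\ell}$ be the least $M$ such that
\[
 \|F(y)\|_p\le M\varpi(y)^3,\qquad\|F(y)-F(y')\|_p\le M\big(|y-y'|/\ell\big)^\gamma\varpi(y)^3
\]
whenever $|y-y'|\le\ell$. This quantity is nondecreasing in $\ell$.

\begin{lemma}[A localized bound]\label{lem:local}
For $i=0,1,2$,
\[
 \big\|\|\partial^iG_{\ell^2}(x-\cdot)F\|_\Hc\big\|_p\lesssim\ell^{\theta-1-i}|F|_{x,\ell}.
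\]
Consequently, for adapted $F$ and $\ell^2=t-s$,
\begin{equation}\label{eq:local}
 \|\Ic_{s,t}(F)(x)\|_p\lesssim\ell^\theta\sup_{s\le r\le t}|F_r|_{x,\ell}.
\end{equation}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:local}]
Assume $|F|_{x,\ell}=1$ and put $\Phi=\ell^i\partial^iG_{\ell^2}(x-\cdot)F$. For $j\le3$ we have $|\partial^jG_{\ell^2}(x-y)|\lesssim\ell^{-1-j}\varpi(y)^{-5}$. Hence, for $|a|\le\ell$,
\[
 \|\Phi(y)\|_p\lesssim\ell^{-1}\varpi(y)^{-2},\qquad\|\Phi(y+a)-\Phi(y)\|_p\lesssim(|a|/\ell)^\gamma\ell^{-1}\varpi(y)^{-2}.
\]
If $\theta\ge\frac12$, the Sobolev embedding gives $\|\Phi\|_\Hc\lesssim\|\Phi\|_{L^{1/\theta}}$. By Minkowski's inequality the $L^p(\Omega)$ norm of this is $\lesssim\|\ell^{-1}\varpi^{-2}\|_{L^{1/\theta}}\lesssim\ell^{\theta-1}$. If $\theta<\frac12$, then $\|\Phi\|_\Hc^2\eqsim\int_{-\pi}^\pi\|\Phi(\cdot+a)-\Phi\|_{L^2}^2|a|^{2\theta-2}\,da$. Minkowski's inequality and $\gamma>\frac12-\theta$ give
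\[
 \big\|\|\Phi\|_\Hc\big\|_p^2\lesssim\ell^{-1}\int_\R\min(1,|a|/\ell)^{2\gamma}|a|^{2\theta-2}\,da\lesssim\ell^{2\theta-2}.
\]
Finally, \eqref{eq:local} follows from \eqref{eq:BDG} and the monotonicity in $\ell$.
\end{proof}

Let $\hn F=\sup_y\|F(y)\|_p+\sup_{y\ne y'}|y-y'|^{-\gamma}\|F(y)-F(y')\|_p$, so that $|F|_{x,\ell}\lesssim\hn F$. Let $r<t\le t'$ and $\mathsf d=|t-t'|^{1/2}+|x-x'|$. Writing increments of $G$ as integrals of $\partial G$ and $\partial^2G$, the lemma gives
\[
 \big\|\|(G_{t'-r}(x'-\cdot)-G_{t-r}(x-\cdot))F\|_\Hc\big\|_p\lesssim(t-r)^{\frac{\theta-1}2}\min\big(1,\mathsf d/\sqrt{t-r}\big)\hn F .
\]
On $t<r<t'$ we use the lemma directly, together with $t'-r\le\mathsf d^2$. For $0<\beta\le\gamma$ we obtain
\begin{gather}
 \|\Ic_{0,t'}(F)(x')-\Ic_{0,t}(F)(x)\|_p^2\lesssim\mathsf d^{2\beta}\max_{\tau\in\{t,t'\}}\int_0^\tau(\tau-r)^{\theta-\beta-1}\hn{F_r}^2\,dr,\label{eq:incr}\\
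 \hn{\Ic_{0,t}(F)}^2\lesssim\int_0^t(t-r)^{\theta-\gamma-1}\hn{F_r}^2\,dr .\label{eq:picard}
\end{gather}

\subsection{Construction of the solution}
\begin{proof}[Proof of Proposition~\ref{prop:exist}]
\emph{Existence and convergence.} We have $\hn{e^{-tA}Z_0}\lesssim t^{-\gamma/2}$ in (I), and $\hn{e^{-tA}Z_0}\le\hn{Z_0}$ in general. By \eqref{eq:picard}, Picard iteration gives a unique solution of $Z_t=e^{-tA}Z_0+\Ic_{0,t}(Z)$ with $\hn{Z_t}\lesssim t^{-\gamma/2}$. It satisfies $\hn{Z_t}\lesssim1$ when $\hn{Z_0}$ is finite, as it is in (II). By \eqref{eq:incr} with $\beta=\theta-\gamma$ and Kolmogorov's criterion, $\Ic_{0,\cdot}(Z)$ is H\"older continuous on $[0,T]\times\T$, and its H\"older norm has all moments.

Let $V^{(N)}$ be the truncated noise and $Z^{(N)}$ the corresponding solution. Fix $\theta'\in(\gamma,\theta)$. With $\theta'$ in place of $\theta$, the noise $V-V^{(N)}$ satisfies \eqref{eq:BDG} with a prefactor $O(N^{-2(\theta-\theta')})$. The singular Gronwall inequality gives $\hn{Z_t-Z_t^{(N)}}\lesssim N^{-(\theta-\theta')}t^{-\gamma/2}$. By \eqref{eq:incr} and Kolmogorov's criterion, $Z^{(N)}\to Z$ in $L^p(\Omega;C([0,T]\times\T))$.

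\emph{Positivity.} For the truncated noise put $\mathfrak c=\sum_{0<|k|\le N}\sigma_k^2$. Then $\EE z_t(x)^2=\mathfrak c$, and $V_t(x)$ has quadratic variation $2\mathfrak ct$. By It\^o's formula, $\phi_t=Z_te^{-Y_t+\mathfrak ct}$ solves
\begin{equation}\label{eq:phi}
 \partial_t\phi=\partial_{xx}\phi+2z\,\partial_x\phi+z^2\phi .
\end{equation}
Hence $Z^{(N)}$ is positive, is smooth in space for $t>0$, and obeys the comparison principle. Also $h=\log Z^{(N)}$ solves $dh+Ah\,dt=((\partial_xh)^2-\mathfrak c)\,dt+dV^{(N)}$, so that $\partial_xh=u^{(N)}$.

For a uniform lower bound we adapt Mueller's argument \cite{Mue91}. Let $\tau_0=0$. Start the truncated equation from the constant $1$ at time $\tau_{i-1}$, and let $\tau_i$ be the first time its minimum reaches $\frac12$, or $\tau_{i-1}+1$ if that is earlier. The increments $\tau_i-\tau_{i-1}$ are independent and identically distributed. By the H\"older bound, $\Pb(\tau_1\le t)\to0$ as $t\to0$, uniformly in $N$. By comparison, $Z^{(N)}\ge2^{-i}\min Z_0$ on $[0,\tau_i]$. Thus, for every $\lambda>0$,
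\[
 \Pb\Big(\min_{[0,T]\times\T}Z^{(N)}<2^{-i}\min Z_0\Big)\le\Pb(\tau_i<T)\le e^{\lambda T}\big(\EE e^{-\lambda\tau_1}\big)^i .
\]
The last expectation tends to zero as $\lambda\to\infty$, uniformly in $N$. So $\min Z^{(N)}$ has uniformly bounded negative moments of all orders. It follows that $Z>0$, that $\log Z^{(N)}\to h=\log Z$ uniformly in probability, and that
\begin{equation}\label{eq:expmom}
 \EE\sup_{t\le T}e^{p\|h_t\|_\infty}\lesssim1\qquad\text{for every }p,
\end{equation}
with or without truncation. The comparison principle gives $\|h_t-h'_t\|_\infty\le\|h_0-h'_0\|_\infty$, and this passes to the limit. It also shows that the truncated semigroups map a bounded Lipschitz function to an equi-Lipschitz family. Therefore the Markov property passes to the limit as well.

\emph{Support.} Let $h_0$ and $\psi$ be mean zero trigonometric polynomials, and let $t$ be small. Replacing $V_r$ by $V_r+r\psi/t$ on $[0,t]$ is a Cameron-Martin shift. The shifted solution satisfies
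\[
 \widetilde Z_r=e^{-rA}Z_0+\frac1t\int_0^re^{-(r-r')A}(\psi\widetilde Z_{r'})\,dr'+\Ic_{0,r}(\widetilde Z),\qquad r\le t .
\]
By \eqref{eq:picard} and Gronwall's inequality, $\sup_{r\le t}\hn{\widetilde Z_r}\lesssim1$ uniformly for small $t$. By \eqref{eq:incr}, the last term then tends to zero in probability as $t\to0$, uniformly on $[0,t]\times\T$. The function $Z_0e^{r\psi/t}$ solves the equation without that term, up to an error $O(t)$. A second use of Gronwall's inequality gives $\log\widetilde Z_t\to h_0+\psi$, uniformly and in probability.

So for mean zero trigonometric polynomials $f,f'$ and $\epsilon>0$, the measure $\Pc_t(f,\cdot)$ charges the $\epsilon$-ball around $f'$ for all small $t$. Given $u_0$ and $T$, choose $f$ with $\Pb(\|u_T-f\|_E<\epsilon)>0$. By continuity, the same holds for $u_{T-t}$ when $t$ is small. The Markov property and the contraction estimate show that $\Pc_T(u_0,\cdot)$ charges the $2\epsilon$-ball around $f'$. Such $f'$ are dense in $E$.
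\end{proof}

\section{The Short-Time Expansion}\label{app:expand}

\begin{proof}[Proof of Proposition~\ref{prop:expand}]
The moment bound on $\rho$ follows from \eqref{eq:expmom}. For the rest we work with the truncated noise, also in the definition of $Y$, and prove bounds that are uniform in $N$. They pass to the limit by Fatou's lemma, since each Fourier coefficient of $d_{s,t}$ and of $J_{s,t}$ converges in probability. We write $O(a)$ for a random variable whose $L^p(\Omega)$ norm is $\lesssim a$ for every $p$.

Let $T_1=T/4$ in (I) and $T_1=0$ in (II). For $r,s\in[T_1,T]$,
\begin{equation}\label{eq:holder}
 |h_r(y)-h_s(x)|+|Y_r(y)-Y_s(x)|=O\big((|r-s|^{1/2}+|x-y|)^\gamma\big).
\end{equation}
For $h$ this follows from \eqref{eq:incr} with $\beta=\gamma$ and from \eqref{eq:expmom}. For $Y$ it follows from $\sum_{k\ne0}|k|^{-1-2\theta}\min(1,k^2\mathsf d^2)\lesssim\mathsf d^{2\theta}$.

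Fix $x\in\T$ and $T_1\le s<t\le T$, and put $\ell=\sqrt{t-s}$. For a field $f$ write $\bar f_r(y)=f_r(y)-f_s(x)$. On $[s,t]$ define
\[
 F^1=e^{\bar h}-1,\qquad F^2=F^1-\bar Y,\qquad F^3=F^2-\tfrac12\bar Y^2 .
\]
Since $h_s(x)$ is $\Fc_s$-measurable, $e^{\bar h}$ solves the equation in \eqref{eq:SHE} on $[s,t]$. It\^o's formula gives
\begin{equation}\label{eq:Fs}
 dF^2+AF^2\,dr=F^1\,dV,\qquad dF^3+AF^3\,dr=(z^2-\mathfrak c)\,dr+F^2\,dV .
\end{equation}

\emph{Part (a).} By \eqref{eq:holder} and \eqref{eq:expmom}, $|F^1_r|_{x,\ell}\lesssim\ell^\gamma$. So \eqref{eq:local} and \eqref{eq:Fs} give $F_t^2(x)-e^{-\ell^2A}F_s^2(x)=O(\ell^{\theta+\gamma})$. Now
\begin{equation}\label{eq:F2}
 F^2=\bar\rho+(e^{\bar h}-1-\bar h),
\end{equation}
and the bracket is $O((\ell+|x-y|)^{2\gamma})$ at the point $(r,y)$. Since the heat semigroup preserves constants,
\begin{equation}\label{eq:first}
 d_{s,t}(x)=\bar\rho_t(x)-e^{-\ell^2A}\bar\rho_s(x)=O(\ell^{2\gamma}).
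\end{equation}
This is uniform in $x$, and (a) follows by Minkowski's inequality.

\emph{Part (b).} Here $2\gamma<1$. We first show that $\rho$ is twice as regular as $h$. For $r\in[T_0,T]$ with $r>T_1$, put $\ell_n^2=2^{-n}(r-T_1)$ and $s_n=r-\ell_n^2$. Then
\[
 \rho_r=e^{-(r-T_1)A}\rho_{T_1}+\sum_{n\ge1}e^{-\ell_n^2A}d_{s_{n-1},s_n}.
\]
The first term has spatial derivative $O(1)$ in (I), and it vanishes in (II). By \eqref{eq:first}, the increment of the $n$-th summand between $y$ and $y'$ is $O(\ell_n^{2\gamma}\min(1,|y-y'|/\ell_n))$. Summing gives $\rho_r(y)-\rho_r(y')=O(|y-y'|^{2\gamma})$. Using \eqref{eq:first} once more for the time increments, we obtain on $[T_0,T]$
\begin{equation}\label{eq:rhoholder}
 \rho_r(y)-\rho_s(x)=O\big((|r-s|^{1/2}+|x-y|)^{2\gamma}\big).
\end{equation}

Now let $s\ge T_0$. The derivative of $a\mapsto e^a-1-a$ is bounded by $|a|e^{|a|}$. So \eqref{eq:holder}, \eqref{eq:F2} and \eqref{eq:rhoholder} give $|F_r^2|_{x,\ell}\lesssim\ell^{2\gamma}$. Since $z^2-\mathfrak c=\wick{z^2}$, we deduce from \eqref{eq:local} and \eqref{eq:Fs} that
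\[
 F_t^3(x)-e^{-\ell^2A}F_s^3(x)=J_{s,t}(x)+O(\ell^{\theta+2\gamma}).
\]
On the other hand,
\[
 F^3-\bar\rho=\big(e^{\bar h}-1-\bar h-\tfrac12\bar h^2\big)+\tfrac12\bar\rho\,(\bar h+\bar Y)=O\big((\ell+|x-y|)^{3\gamma}\big).
\]
Hence $d_{s,t}(x)-J_{s,t}(x)=O(\ell^{3\gamma})$, which proves (b).

\emph{Part (c).} Choose a non-integer $\beta'$ with $\max(\beta,0)<\beta'<\frac12-\alpha$. The truncations of $z$ converge in probability in $C([0,T];\Cc^{\beta'})$, and $\mathfrak c$ has a finite limit. So \eqref{eq:phi} holds without truncation, and $\phi\ge\min\phi_0$ by the maximum principle. Duhamel's formula and the singular Gronwall inequality bound $\|\phi_r\|_\infty+\sqrt r\,\|\partial_x\phi_r\|_\infty$. Repeated use of the smoothing of the heat semigroup then bounds $\phi$ in $\Cc^{\beta'+1}$ on $[T/2,T]$. In (I) these bounds depend only on $T$, $R$ and the norm of $z$. In (II) we have $\phi_0=1$, so the bound in $\Cc^{\beta'+1}$ holds on all of $[0,1]$.

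Thus $u=z+\partial_x\phi/\phi$ is bounded on $[T_0,T]$ in the algebra $\Cc^{\beta'}$, which embeds in $H^\beta$. The claim follows from $d_{s,t}=\int_s^te^{-(t-r)A}(u_r^2-\mathfrak c)\,dr$.
\end{proof}

\begin{thebibliography}{HHLNT17}

\bibitem[BG97]{BG97} L. Bertini and G. Giacomin, \emph{Stochastic Burgers and KPZ equations from particle systems}, Comm. Math. Phys. \textbf{183} (1997), 571--607.

\bibitem[CW01]{CW01} A. Carbery and J. Wright, \emph{Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$}, Math. Res. Lett. \textbf{8} (2001), 233--248.

\bibitem[CHT25]{CHT25} J. Coe, M. Hairer, and L. Tolomeo, \emph{Quasi-Gaussianity of the 2D stochastic Navier-Stokes equations}, arXiv:2510.13460.

\bibitem[DZ96]{DZ96} G. Da Prato and J. Zabczyk, \emph{Ergodicity for infinite dimensional systems}, Cambridge University Press, 1996.

\bibitem[FQ15]{FQ15} T. Funaki and J. Quastel, \emph{KPZ equation, its renormalization and invariant measures}, Stoch. Partial Differ. Equ. Anal. Comput. \textbf{3} (2015), 159--220.

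\bibitem[GK26]{GK26} Y. Gu and T. Komorowski, \emph{The Gaussian structure of a perturbed KPZ}, arXiv:2606.07353.

\bibitem[Hai24]{Hai24} M. Hairer, \emph{Renormalisation in the presence of variance blowup}, arXiv:2401.10868.

\bibitem[HKN24]{HKN24} M. Hairer, S. Kusuoka, and H. Nagoji, \emph{Singularity of solutions to singular SPDEs}, arXiv:2409.10037.

\bibitem[HM18]{HM18} M. Hairer and J. C. Mattingly, \emph{The strong Feller property for singular stochastic PDEs}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{54} (2018), 1314--1340.

\bibitem[Hos16]{Hos16} M. Hoshino, \emph{KPZ equation with fractional derivatives of white noise}, arXiv:1602.04570.

\bibitem[HHLNT17]{HHLNT17} Y. Hu, J. Huang, K. L\^e, D. Nualart, and S. Tindel, \emph{Stochastic heat equation with rough dependence in space}, Ann. Probab. \textbf{45} (2017), 4561--4616.

\bibitem[KL99]{KL99} C. Kipnis and C. Landim, \emph{Scaling limits of interacting particle systems}, Springer, 1999.

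\bibitem[Leh13]{Leh13} J. Lehec, \emph{Representation formula for the entropy and functional inequalities}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{49} (2013), 885--899.

\bibitem[MRS22]{MRS22} J. C. Mattingly, M. Romito, and L. Su, \emph{The Gaussian structure of the singular stochastic Burgers equation}, Forum Math. Sigma \textbf{10} (2022); arXiv:2104.07492.

\bibitem[MS05]{MS05} J. C. Mattingly and T. M. Suidan, \emph{The small scales of the stochastic Navier-Stokes equations under rough forcing}, J. Stat. Phys. \textbf{118} (2005), 343--364.

\bibitem[MS08]{MS08} J. C. Mattingly and T. M. Suidan, \emph{Transition measures for the stochastic Burgers equation}, Contemp. Math. \textbf{458} (2008), 409--418.

\bibitem[Mue91]{Mue91} C. Mueller, \emph{On the support of solutions to the heat equation with noise}, Stochastics Stochastics Rep. \textbf{37} (1991), 225--245.

\bibitem[Ram74]{Ram74} R. Ramer, \emph{On nonlinear transformations of Gaussian measures}, J. Funct. Anal. \textbf{15} (1974), 166--187.

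\end{thebibliography}
\end{document}
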